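\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\w}{\omega}
\newcommand{\be}{\mathbf{e}}
\newcommand{\n}[1]{\lVert#1\rVert}
\newcommand{\OFP}{(\Omega,\mathfrak{F},\PP)}
\newcommand{\ltop}{\lambda_{\mathrm{top}}}
\newcommand{\lamess}{\lambda_{\mathrm{ess}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\spanned}{span}

\begin{document}
\title[Exponential separation without focusing]{Exponential separation without focusing for positive random semiflows and systems of delay differential equations}
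\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 37H15, 37L55, 34K06. Secondary: 37A30, 37C65, 47B65}
\keywords{Random dynamical systems, generalized exponential separation, Kre\u{\i}n--Rutman theorem, Oseledets decomposition, random delay differential systems}

\begin{abstract}
Necessary and sufficient conditions are given for a positive random linear semiflow with finite top Lyapunov exponent to admit a generalized exponential separation of type I or II. The semiflow must be quasi-compact, and any two surviving positive trajectories must be comparable up to an error which is negligible with respect to the norm of the semiflow. No focusing inequality is assumed, and the cone of the separable state space is only required to be total. For cooperative random systems with finite delay, irreducibility of the averaged system is shown to suffice, and the reducible case is completely described. Systems with infinite delay, which are neither compact nor focusing, are also treated.
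\end{abstract}
\maketitle

\section{Introduction}
The purpose of this paper is to determine which positive random linear semiflows admit a generalized exponential separation. This is an invariant decomposition of the state space into a line spanned by a positive vector and a hyperplane on which the growth is exponentially slower. We show that the focusing condition, on which the results of Kryspin et al.~\cite{KMNO} rest, can be replaced by a qualitative condition which is also necessary.
\par\smallskip
The subject extends the Perron--Frobenius and Kre\u{\i}n--Rutman theorems to nonautonomous problems. Over a compact base it goes back to Ruelle~\cite{Ru} and Pol\'a\v{c}ik and Tere\v{s}\v{c}\'ak~\cite{PT}, and for random positive matrices to Arnold et al.~\cite{AGD}. Mierczy\'nski and Shen~\cite{MS} built a theory for random systems in ordered Banach spaces, in which the hyperplane contains no positive vector (type~I). Since a delay equation may annihilate positive initial data, Mierczy\'nski et al.~\cite{MNO1} introduced the separation of type~II, in which the hyperplane contains exactly those positive vectors, and obtained it when the dual space is separable. The main abstract result of~\cite{KMNO}, Theorem~3.8, replaces separability of the dual by compactness of the semiflow and the Lebesgue property of the base. Both results assume a normal reproducing cone and a focusing inequality
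\begin{equation}\label{focus}
\beta(\w,u)\,\be\le U_\w(T)\,u\le\varkappa(\w)\,\beta(\w,u)\,\be\qquad\text{for all }u\ge0,
\end{equation}
with $\ln^+\ln\varkappa$ integrable.
\par\smallskip
Two results in discrete time are close to ours. Horan~\cite{Ho} needs no compactness, and only asks that the image of the cone have finite projective diameter with positive probability. His cone is normal and reproducing, and no positive vector may be annihilated. Lian and Wang~\cite{LW} characterize dominated splittings of injective cocycles by the existence of some family of solid cones which is mapped into itself with a tempered margin. When applied to a given order, both theorems require, like~\eqref{focus}, an estimate which is uniform over the cone. The classical Kre\u{\i}n--Rutman theorem, and its extension by Sawashima~\cite{Sa} to cones without interior, require no such estimate. We prove that the random theorem does not require one either. In exchange, and unlike~\cite{Ho}, we give no explicit bound for the rate of separation.
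\par\smallskip
Section~\ref{sec2} contains the definitions and the new condition~(A4): if $u,v\ge0$ and $U_\w(T)\,u\ne0$, then for some $\beta>0$ the distance from $U_\w(t)(u-\beta v)$ to the cone is $o(\n{U_\w(t)})$. Neither a rate nor any uniformity in $u$, $v$ or $\w$ is imposed.
\par\smallskip
Section~\ref{sec3} proves the main result, Theorem~\ref{main}. For a total cone and a finite top exponent, a separation of type~II exists if and only if the semiflow is quasi-compact and satisfies~(A4). As in~\cite{KMNO}, we show that the top Oseledets space is a line. There this is deduced from the exponential convergence given by~\eqref{focus}. Here we construct, inside that finite-dimensional space, an auxiliary cone which is contracted by the long returns to a set of positive measure. Corollary~\ref{KR} is a random Kre\u{\i}n--Rutman theorem which covers all quasi-compact semiflows that are strongly positive, or positivity improving on $L_p$. Corollary~\ref{focusing} shows that compactness, the Lebesgue property and the integrability of $\ln^+\ln\varkappa$ can all be deleted from~\cite[Theorem~3.8]{KMNO}.
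\par\smallskip
Section~\ref{sec4} concerns cooperative systems with finite delay, on all the phase spaces of~\cite{KMNO}. The quantitative irreducibility conditions of that paper are replaced by irreducibility on average, a condition used for ordinary differential equations by Bena\"{\i}m et al.~\cite{BLSS}. For reducible systems, Theorem~\ref{delay} computes the multiplicity of the top exponent and decides when a separation of type~II exists. Finally, Section~\ref{sec5} treats infinite delay, and shows by examples that neither quasi-compactness nor finiteness of the top exponent can be omitted from Theorem~\ref{main}, even when~\eqref{focus} holds.

\section{Generalized exponential separation and dominant vectors}\label{sec2}
Let $\OFP$ be a probability space and $(\theta_t)_{t\in\R}$ a jointly measurable flow on $\Omega$ which preserves $\PP$. A set is \emph{invariant} if every $\theta_t$ maps it onto itself. The flow is assumed to be ergodic. Measurability of subsets of $\Omega$, and of maps defined on $\Omega$, refers to the completion of $\mathfrak F$.
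\par\smallskip
For $G\in\mathfrak F$, the set
\[
G_*=\{\w:\theta_t\w\in G\text{ for Lebesgue-a.e. }t\}
\]
is invariant. By Fubini's theorem it belongs to $\mathfrak F$, and it differs from $G$ by a null set if $\PP(G\triangle\theta_tG)=0$ for all $t$. Hence a function which is a.e.\ unchanged by each $\theta_t$ is a.e.\ constant. Also, if $\PP(G)=1$, then $\PP(G_*)=1$ and every orbit in $G_*$ meets $G$ at both positive and negative times.
\par\smallskip
We will use two consequences of the theorems of Poincar\'e and Birkhoff, for which the individual maps $\theta_T$ need not be ergodic.
\begin{itemize}
\item[(R1)] If $g\ge0$ is measurable, then $g(\w)\le\limsup_{n\to\infty}g(\theta_n\w)$ a.e.
\item[(R2)] If $G$ is measurable and $T>0$, then a.e.\ $\w\in G$ returns to $G$ under $\theta_T$ with positive asymptotic frequency.
\end{itemize}

\subsection{Semiflows on ordered spaces}
Let $X$ be a real separable Banach space with $\dim X\ge2$, ordered by a closed convex cone $X^+$ with $X^+\cap(-X^+)=\{0\}$. Our only standing hypothesis on the cone is that it is \emph{total}, that is, $X^+-X^+$ is dense in $X$. It is \emph{reproducing} if $X^+-X^+=X$, and \emph{normal} if there is $k$ such that $0\le u\le v$ implies $\n u\le k\n v$. The function
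\[
\delta(u)=\dist(u,X^+)
\]
is sublinear and $1$-Lipschitz, and it vanishes exactly on $X^+$.
\par\smallskip
A \emph{measurable linear skew-product semiflow} $\Phi=((U_\w(t)),(\theta_t))$ consists of operators $U_\w(t)\in\mathcal L(X)$, $t\ge0$, such that $U_\w(t)\,u$ is jointly measurable in $(t,\w,u)$, $U_\w(0)=\mathrm{Id}$ and $U_\w(t+s)=U_{\theta_s\w}(t)\,U_\w(s)$. An \emph{entire orbit} over $\w$ is a map $v\colon\R\to X$ with $v(s+t)=U_{\theta_s\w}(t)\,v(s)$ for $s\in\R$ and $t\ge0$.

\subsection{Assumptions}
The first three conditions come from~\cite{MNO1,KMNO}. The third is recalled only for comparison.
\begin{itemize}
\item[\textbf{(A1)}] (Integrability) There is $f\in L_1\OFP$ such that $\ln^+\n{U_\w(s)}\le f(\w)$ and $\ln^+\n{U_{\theta_s\w}(1-s)}\le f(\w)$ for $0\le s\le1$.
\item[\textbf{(A2)}] (Positivity) $U_\w(t)X^+\subset X^+$ for all $\w$ and $t\ge0$.
\item[\textbf{(A3)}] (Focusing) There are $T>0$, a unit vector $\be\in X^+$ with $U_\w(T)\,\be\ne0$ for all $\w$, and a measurable $\varkappa\ge1$ with $\ln^+\ln\varkappa$ integrable, such that~\eqref{focus} holds for all $\w$ with suitable $\beta(\w,u)\ge0$.
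\end{itemize}
For $S\in\mathcal L(X)$, let $\alpha(S)$ be the infimum of those $r$ for which the image of the unit ball is covered by finitely many balls of radius $r$. This function is submultiplicative, bounded by the norm, and measurable for the strong $\sigma$-algebra~\cite[Section~2.1]{GTQ}. If $g(t)$ denotes $\n{U_\w(t)}$, $\alpha(U_\w(t))$ or $\n{U_\w(t)\,u}$, then (A1) gives
\begin{equation}\label{interp}
e^{-f(\theta_n\w)}g(n+1)\le g(t)\le e^{f(\theta_n\w)}g(n),\qquad n\le t\le n+1,
\end{equation}
and $f(\theta_n\w)=o(|n|)$ a.e. By Kingman's theorem the limits
\[
\ltop=\lim_{t\to\infty}\frac1t\ln\n{U_\w(t)},\qquad\lamess=\lim_{t\to\infty}\frac1t\ln\alpha(U_\w(t))
\]
exist a.e.\ in $[-\infty,\infty)$. They do not decrease along orbits, so they are a.e.\ constant. We call $\Phi$ \emph{quasi-compact} if $\lamess<\ltop$. This holds when $\ltop>-\infty$ and the operators $U_\w(t_0)$ are compact for some $t_0$.

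\begin{defi}
A vector $u\in X^+$ is \emph{dominant at $\w$} if for every $v\in X^+$ there is $\beta>0$ such that
\[
\delta\bigl(U_\w(t)(u-\beta v)\bigr)=o(\n{U_\w(t)})\qquad\text{as }t\to\infty.
\]
\end{defi}
The new condition depends on a time $T\ge0$.
\begin{itemize}
\item[\textbf{(A4)}] (Dominance) For each $\w$ in an invariant set of full measure, every $u\in X^+$ with $U_\w(T)\,u\ne0$ is dominant at $\w$.
\end{itemize}
Under (A2) and (A3) it holds trivially, since the distance vanishes for small $\beta$ and all $t\ge T$. The distance from a rescaled orbit to the cone was used for autonomous semigroups by Daners et al.~\cite{DGK}.

\subsection{Types of separation}
\begin{defi}\label{ges}
$\Phi$ admits a \emph{generalized exponential separation} if there are an invariant set $\widetilde\Omega$ of full measure, a measurable map $w\colon\widetilde\Omega\to X^+$ with $\n{w(\w)}=1$, closed hyperplanes $F_1(\w)$, and constants $\widetilde\lambda\in[-\infty,\infty)$ and $\widetilde\sigma\in(0,\infty]$ with the following properties, where $E_1(\w)=\spanned\{w(\w)\}$.
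\begin{itemize}
\item[(i)] For $\w\in\widetilde\Omega$ and $t\ge0$ we have $X=E_1(\w)\oplus F_1(\w)$, $U_\w(t)E_1(\w)=E_1(\theta_t\w)$ and $U_\w(t)F_1(\w)\subset F_1(\theta_t\w)$.
\item[(ii)] The projections $\Pi_1(\w)$ onto $E_1(\w)$ along $F_1(\w)$ are strongly measurable and \emph{tempered}, that is, $t^{-1}\ln\n{\Pi_1(\theta_t\w)}\to0$ a.e.\ as $t\to\pm\infty$.
\item[(iii)] For $\w\in\widetilde\Omega$,
\[
\lim_{t\to\infty}\frac1t\ln\n{U_\w(t)\,w(\w)}=\widetilde\lambda,\qquad
\lim_{t\to\infty}\frac1t\ln\frac{\n{U_\w(t)|_{F_1(\w)}}}{\n{U_\w(t)\,w(\w)}}=-\widetilde\sigma.
\]
\end{itemize}
The separation is \emph{of type \textup{II} with time $T\ge0$} if, in addition,
\begin{itemize}
\item[(iv)] $F_1(\w)\cap X^+=\{u\in X^+:U_\w(T)\,u=0\}$ for $\w\in\widetilde\Omega$.
\end{itemize}
The case $T=0$ is the separation \emph{of type \textup{I}}.
\end{defi}
By (i) and (iii) no vector has exponent larger than $\widetilde\lambda$. Thus the lines $E_1(\w)$ are generalized principal Floquet subspaces, and (i)--(iv) is the notion studied in~\cite{MNO1,KMNO}.

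\section{A characterization by means of the Oseledets decomposition}\label{sec3}
Condition (A1) is assumed throughout this section. We start from the following part of the theorem of Gonz\'alez-Tokman and Quas~\cite[Section~2.2]{GTQ}.

\begin{teor}\label{GTQ}
Let $\sigma$ be an invertible ergodic transformation of a Lebesgue space, and let $S(\cdot)$ be a strongly measurable map into $\mathcal L(X)$ with $\ln^+\n S$ integrable. Assume that the cocycle generated by $S$ is quasi-compact, with top exponent $\lambda$. Then there are an integer $l\ge1$, a real $\lambda'<\lambda$ and, for a.e.\ $\w$, a decomposition $X=E_0(\w)\oplus F_0(\w)$ into closed subspaces such that:
\begin{itemize}
\item[\rm(i)] $\dim E_0(\w)=l$, $S(\w)E_0(\w)=E_0(\sigma\w)$ and $S(\w)F_0(\w)\subset F_0(\sigma\w)$;
\item[\rm(ii)] the projections $\Pi_0(\w)$ onto $E_0(\w)$ along $F_0(\w)$ are strongly measurable and tempered with respect to $\sigma$;
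\item[\rm(iii)] nonzero vectors of $E_0(\w)$ have Lyapunov exponent $\lambda$, and vectors of $F_0(\w)$ have upper exponent at most $\lambda'$.
\end{itemize}
\end{teor}

We need this in continuous time and over an arbitrary probability space; compare~\cite{MNO2} for compact semiflows over a Lebesgue space. The first step is the classical argument of Pugh and Shub~\cite{PS}.

\begin{lema}\label{tau}
Let $\mathfrak F_0$ be the $\sigma$-algebra generated by all the maps $\w\mapsto U_{\theta_s\w}(t)\,u$. There is $\tau\in(0,1]$ such that $\theta_\tau$ is ergodic on $(\Omega,\mathfrak F_0,\PP)$.
\end{lema}
\begin{proof}
The map $(s,t,u,\w)\mapsto U_{\theta_s\w}(t)\,u$ is jointly measurable and $X$ is separable. It therefore remains measurable when $\mathfrak F$ is replaced by a suitable countably generated sub-$\sigma$-algebra, which must contain $\mathfrak F_0$. Hence the complex space $L_2(\Omega,\mathfrak F_0,\PP)$ is separable. The flow acts on it as a weakly measurable, hence strongly continuous, unitary group with at most countably many eigenfrequencies. Choose $\tau\in(0,1]$ so that no number $2\pi k/\tau$, $k\in\Z\setminus\{0\}$, is one of them. If $g\circ\theta_\tau=g$, then all the Fourier coefficients of the periodic map $t\mapsto g\circ\theta_t$ vanish for $k\ne0$. So $g$ is fixed by the flow, and is constant.
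\end{proof}

We will also use coordinates. Given a strongly measurable family of projections of rank $l$, there are measurable linear isomorphisms $J_\w$ from the Euclidean space $\R^l$ onto their ranges with
\begin{equation}\label{frame}
c_l|x|\le\n{J_\w x}\le|x|,
\end{equation}
where $c_l>0$ depends only on $l$. Indeed, project a fixed dense sequence of $X$ and normalize its nonzero terms. Let $e_i(\w)$ be the first of these vectors at distance greater than $1/2$ from $\spanned\{e_j(\w):j<i\}$, and put $J_\w x=l^{-1/2}\sum_ix_ie_i(\w)$.

\begin{prop}\label{osel}
Let $\Phi$ be quasi-compact. There are an invariant set $\Omega'$ of full measure, an integer $l\ge1$, a constant $\lambda_2\in[-\infty,\ltop)$, and decompositions $X=E(\w)\oplus F(\w)$ into closed subspaces, $\w\in\Omega'$, with the following properties. The dimension of $E(\w)$ is $l$, and $U_\w(t)$ maps $E(\w)$ onto $E(\theta_t\w)$ and $F(\w)$ into $F(\theta_t\w)$. The projections $\Pi(\w)$ onto $E(\w)$ along $F(\w)$ are strongly measurable and tempered. For every $\w\in\Omega'$, as $t\to\infty$,
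\begin{equation}\label{rates}
\frac1t\ln\n{(U_\w(t)|_{E(\w)})^{\pm1}}\to\pm\ltop,\qquad\frac1t\ln\n{U_\w(t)|_{F(\w)}}\to\lambda_2.
\end{equation}
\end{prop}
\begin{proof}
Condition (A1) holds with $\tau$ in place of $1$ and $f+f\circ\theta_{\tau-1}$ in place of $f$. So, within this proof, we may rescale time and take $\tau=1$ in Lemma~\ref{tau}. With the strong $\sigma$-algebra, $\mathcal L(X)$ is a standard Borel space, because its closed balls are Polish in the strong operator topology. The map $\w\mapsto(U_{\theta_n\w}(1))_{n\in\Z}$ thus defines an ergodic shift on a Lebesgue space. We apply Theorem~\ref{GTQ} to it and pull $E_0$, $F_0$ and $\Pi_0$ back to $\Omega$.
\par\smallskip
Consider the invertible matrices
\begin{equation}\label{matrix}
M_\w(n)=J_{\theta_n\w}^{-1}\,U_\w(n)\,J_\w .
\end{equation}
All nonzero vectors have exponent $\ltop$ for this cocycle. By the finite-dimensional Oseledets theorem, so do all its singular values. In particular, the Birkhoff averages of $\ln|\det M_\w(1)|$ have a finite limit. The positive part of this function is integrable, and hence so is the function. Since $\n{M^{-1}}\le\n M^{l-1}/|\det M|$, also $h(\w)=\ln^+\n{(U_\w(1)|_{E_0(\w)})^{-1}}$ is integrable.
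\par\smallskip
Kingman's theorem gives the same constants for $\theta_1$ and for $\theta_{-1}$. Therefore~\eqref{rates} holds a.e.\ for $E_0$ and $F_0$ along the integers $t=n$, both as written and with $\theta_{-n}\w$ in place of $\w$. The uniform boundedness principle gives $\lambda_2\le\lambda'$. Let $\Omega_0\in\mathfrak F$ be a $\theta_1$-invariant set of full measure on which all this holds, and on which $f$, $h$ and $\ln\n{\Pi_0}$, evaluated at $\theta_n\w$, are $o(|n|)$. By~\eqref{interp}, the limits~\eqref{rates} hold on $\Omega_0$ in continuous time.
\par\smallskip
Now define, for every $\w\in\Omega$,
\begin{align*}
F(\w)&=\{u:\textstyle\limsup_{t\to\infty}t^{-1}\ln\n{U_\w(t)\,u}<\ltop\},\\
E(\w)&=\{v(0):v\text{ an entire orbit over }\w,\ \textstyle\limsup_{t\to\infty}t^{-1}\ln\n{v(-t)}\le-\ltop\}.
\end{align*}
These are linear subspaces, and by their definition
\begin{equation}\label{equiv}
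U_\w(t)E(\w)=E(\theta_t\w),\qquad U_\w(t)^{-1}\bigl(F(\theta_t\w)\bigr)=F(\w).
\end{equation}
On $\Omega_0$, the forward limits give $F=F_0$, and the backward limits together with (A1) give $E_0\subset E$. Conversely, if $v$ is as in the definition of $E(\w)$, then
\[
(\mathrm{Id}-\Pi_0(\w))\,v(0)=U_{\theta_{-n}\w}(n)\,(\mathrm{Id}-\Pi_0(\theta_{-n}\w))\,v(-n)
\]
has norm at most $e^{n(\lambda'-\ltop+o(1))}$, so it is zero. Hence $E=E_0$ on $\Omega_0$.
\par\smallskip
Put $\Omega'=(\Omega_0)_*$. For $\w\in\Omega'$ choose $r<0<s$ with $\theta_r\w,\theta_s\w\in\Omega_0$. Applying~\eqref{equiv} between $\w$ and $\theta_s\w$ shows that $F(\w)$ is closed and that $X=E(\w)+F(\w)$. It also shows that no image of a nonzero vector of $E(\theta_r\w)$ lies in $F$. So the sum is direct and $\dim E(\w)=l$. The limits on $E$ pass from $\theta_s\w$ to $\w$ through the isomorphism $U_\w(s)|_{E(\w)}$. For the limit on $F$, submultiplicativity bounds the upper limit at $\w$ by the limit at $\theta_s\w$, and bounds the lower limit from below by the limit at $\theta_r\w$.
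\par\smallskip
Finally, $\Pi=\Pi_0$ a.e., so $\Pi$ is strongly measurable. For $\w\in\Omega_0\cap\Omega'$, $n\in\Z$ and $n\le t\le n+1$,
\[
\Pi(\theta_t\w)=U_{\theta_n\w}(t-n)\,\bigl(U_{\theta_n\w}(1)|_{E(\theta_n\w)}\bigr)^{-1}\,\Pi(\theta_{n+1}\w)\,U_{\theta_t\w}(n+1-t).
\]
Thus $0\le\ln\n{\Pi(\theta_t\w)}\le(2f+h)(\theta_n\w)+\ln\n{\Pi_0(\theta_{n+1}\w)}=o(|n|)$.
\end{proof}

We call $l$ the \emph{multiplicity} of $\ltop$. In the next three results $\Phi$ is quasi-compact and satisfies (A2). We replace $\Omega'$ by a smaller invariant set of full measure when needed. For $\w\in\Omega'$ put
\[
K(\w)=E(\w)\cap X^+,\qquad W(\w)=\{u\in X:\delta(U_\w(t)\,u)=o(\n{U_\w(t)})\}.
\]
Notice that~\eqref{rates} implies
\begin{equation}\label{norms}
\n{U_\w(t)|_{E(\w)}}\le\n{U_\w(t)}\le\bigl(\n{\Pi(\w)}+o(1)\bigr)\,\n{U_\w(t)|_{E(\w)}}.
\end{equation}
Part (iii) of the next lemma is a version of~\cite[Theorem~3.5]{MS}.

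\begin{lema}\label{wedge}
For $\w\in\Omega'$ the following hold.
\begin{itemize}
\item[\rm(i)] $W(\w)$ is closed, is stable under sums and nonnegative multiples, and contains $X^++F(\w)$. Moreover, $U_\w(s)^{-1}(W(\theta_s\w))=W(\w)$ for $s\ge0$.
\item[\rm(ii)] The interior of $X^++F(\w)$ meets $X^+$. A vector $u\in X^+$ is dominant at $\w$ if and only if $u\in\inte W(\w)$.
\item[\rm(iii)] $K(\w)\ne\{0\}$.
\end{itemize}
\end{lema}
\begin{proof}
(i) The functions $u\mapsto\delta(U_\w(t)\,u)/\n{U_\w(t)}$ are sublinear and $1$-Lipschitz. They vanish on $X^+$ and tend to zero on $F(\w)$. This gives the first assertion. Since $U_\w(s)|_{E(\w)}$ is an isomorphism, \eqref{norms} shows that $\n{U_\w(t+s)}/\n{U_{\theta_s\w}(t)}$ lies between two positive constants for large $t$. This gives the second.
\par\smallskip
(ii) As $X^+$ is total, the convex set $\Pi(\w)X^+$, which contains $0$, spans $E(\w)$. So it has an interior point $\Pi(\w)v_0$ relative to $E(\w)$, with $v_0\in X^+$. Then $v_0$ is interior to $\Pi(\w)^{-1}(\Pi(\w)X^+)=X^++F(\w)$, and hence to $W(\w)$. If $u$ is dominant, then $u-\beta v_0\in W(\w)$ for some $\beta>0$, and so $u=(u-\beta v_0)+\beta v_0\in\inte W(\w)$. The converse is immediate.
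\par\smallskip
(iii) The function $g(\w)=\min_{|x|=1}\delta(J_\w x)$ is measurable. Take $u\in X^+\setminus F(\w)$. Since $U_\w(n)\,u\in X^+$,
\[
g(\theta_n\w)\le\frac{\delta(U_\w(n)\Pi(\w)u)}{\n{U_\w(n)\Pi(\w)u}}\le\frac{\n{U_\w(n)(u-\Pi(\w)u)}}{\n{U_\w(n)\Pi(\w)u}}\to0.
\]
By (R1), $g=0$ a.e., that is, $K(\w)\ne\{0\}$ a.e. This property propagates forward along orbits, so it holds on an invariant set of full measure.
\end{proof}

The following proposition is the main step.

\begin{prop}\label{key}
If $K(\w)\setminus\{0\}\subset\inte W(\w)$ for all $\w$ in a set which is not $\PP$-null, then $l=1$.
\end{prop}
\begin{proof}
We work in the coordinates~\eqref{frame} and~\eqref{matrix}. Put
\[
\delta_\w(x)=\delta(J_\w x),\qquad V_\w(n)=M_\w(n)/\n{M_\w(n)}.
\]
Each $\delta_\w$ is sublinear and satisfies $\delta_\w(x)\le|x|$.
\par\smallskip
\emph{Step 1: choice of two cones.} Fix $\w$ as in the hypothesis, and let $\widehat K$ and $\widehat W$ be the preimages of $K(\w)$ and $W(\w)$ under $J_\w$. The nontrivial closed convex cone $\widehat K$ contains no line, so some linear functional $\ell$ is positive on $\widehat K\setminus\{0\}$. The compact set $\widehat K\cap\{\ell=1\}$ lies in the open convex set $O=\inte\widehat W\cap\{\ell>0\}$. Cover it by the interiors of finitely many closed rational cubes contained in $O$, and let $Q'$ be their convex hull. Repeating the construction with $Q'$ gives a rational polytope $Q$ with $Q'\subset\inte Q$ and $Q\subset O$. The closed convex cones $D'=\R^+Q'$ and $D=\R^+Q$ contain no line, and
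\[
\widehat K\setminus\{0\}\subset\inte D',\qquad D'\setminus\{0\}\subset\inte D,\qquad D\setminus\{0\}\subset\inte\widehat W.
\]
Since $\delta_\w$ vanishes only on $\widehat K$, there is a rational $\eta\in(0,1)$ such that
\begin{equation}\label{G1}
\delta_\w(x)\ge\eta\,|x|\qquad\text{for all }x\notin\inte D'.
\end{equation}
There is also a rational $r>0$ for which the compact set
\[
D_r=\{x+ry:x\in D,\ |x|=1,\ |y|\le1\}
\]
lies in $\widehat W$. By~\eqref{frame} and~\eqref{norms}, $\n{U_\w(n)}=O(\n{M_\w(n)})$. Hence the $1$-Lipschitz functions $\delta_{\theta_n\w}\circ V_\w(n)$ tend to zero pointwise on $\widehat W$, and so uniformly on $D_r$. Thus, for some $n_0\ge1$,
\begin{equation}\label{G2}
\delta_{\theta_n\w}(V_\w(n)\,x)\le r\eta^2/4\qquad\text{for all }x\in D_r,\ n\ge n_0.
\end{equation}
There are only countably many possible data $(D',D,\eta,r,n_0)$. For each of them, the set $G$ of all $\w\in\Omega'$ satisfying~\eqref{G1} and~\eqref{G2} is measurable, because the inequalities can be tested on countable dense sets. By the hypothesis we can fix data with $\PP(G)>0$.
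\par\smallskip
\emph{Step 2: long returns to $G$.} We claim that
\begin{equation}\label{into}
M_\w(n)\,D\subset D'\qquad\text{whenever }\w\in G,\ \theta_n\w\in G\text{ and }n\ge n_0.
\end{equation}
Write $V=V_\w(n)$ and $\w'=\theta_n\w$, and let $x\in D$ with $|x|=1$. Choose $y$ with $|y|=|Vy|=1$. As $D'$ contains no line, after changing the sign of $y$ we may assume that $Vy\notin D'$. By~\eqref{G1} at $\w'$ and~\eqref{G2} at $\w$,
\[
r\eta\le\delta_{\w'}(rVy)\le\delta_{\w'}(V(x+ry))+|Vx|\le r\eta^2/4+|Vx|.
\]
So $|Vx|\ge3r\eta/4$. Using~\eqref{G2} again, $\delta_{\w'}(Vx)\le r\eta^2/4<\eta\,|Vx|$. By~\eqref{G1} at $\w'$ this forces $Vx\in D'$, which proves the claim.
\par\smallskip
\emph{Step 3: contraction.} Let $\preceq$ be the order defined by $D$. The projective metric on $\inte D$ is
\[
d(x,y)=\min\{\ln(b/a):a,b>0,\ ay\preceq x\preceq by\}.
\]
The inequalities $ay\preceq x\preceq by$ imply $0\preceq x-ay\preceq(1-a/b)\,x$. Since $D$ is normal, there is a constant $C$ with
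\begin{equation}\label{angle}
\dist(x,\R y)\le C\,d(x,y)\,|x|.
\end{equation}
The set $D'\setminus\{0\}$ has finite $d$-diameter $\Delta$, because $Q'$ is a compact subset of $\inte D$. By the theorem of G.~Birkhoff~\cite{Bi}, each matrix in~\eqref{into} contracts $d$ by the factor $\rho=\tanh(\Delta/4)<1$.
\par\smallskip
By (R2), choose $\w\in G$ which returns to $G$ under $\theta_1$ with positive frequency. Let $m_k$ be the time of its $(kn_0)$-th return, with $m_0=0$. Then $m_{k+1}-m_k\ge n_0$ and $m_k=O(k)$. For $x,y\in\inte D$, \eqref{into} and~\eqref{angle} give
\begin{align*}
\dist(x,\R y)&\le\n{M_\w(m_k)^{-1}}\,\dist\bigl(M_\w(m_k)x,\R M_\w(m_k)y\bigr)\\
&\le C\rho^k\,d(x,y)\,|x|\,\n{M_\w(m_k)^{-1}}\,\n{M_\w(m_k)}.
\end{align*}
By~\eqref{rates}, the product of the last two norms is $e^{o(k)}$. Letting $k\to\infty$, we see that any two vectors of the nonempty open set $\inte D$ are proportional. Hence $l=1$.
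\end{proof}

\begin{lema}\label{line}
If $l=1$, then $E_1=E$ and $F_1=F$ define a generalized exponential separation. Write $\Pi(\w)u=\langle u,w^*(\w)\rangle\,w(\w)$. Then $W(\w)=\{u:\langle u,w^*(\w)\rangle\ge0\}$ on an invariant set of full measure. In particular, $w^*(\w)$ is a positive functional.
\end{lema}
\begin{proof}
By Lemma~\ref{wedge}(iii), $K(\w)$ contains exactly one unit vector $w(\w)$. It is the one of $\pm e_1(\w)$ at which $\delta$ vanishes, so it is measurable. Proposition~\ref{osel} now gives (i)--(iii) of Definition~\ref{ges}, with $\widetilde\sigma=\ltop-\lambda_2$.
\par\smallskip
By Lemma~\ref{wedge}(i), $W(\w)$ contains the half-space $H(\w)=\R^+w(\w)+F(\w)$. If it is larger, it contains $-w(\w)$, and then~\eqref{norms} gives $\delta(-w(\theta_n\w))\to0$. Since $\delta(-w(\w))>0$, (R1) shows that this happens only on a null set. Finally, $U_\w(s)^{-1}(H(\theta_s\w))=H(\w)$, and $W$ satisfies the same relation. So the equality $W=H$ propagates backward along orbits, and holds on an invariant set of full measure.
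\end{proof}

We can now prove the main result.

\begin{teor}\label{main}
Let $\Phi$ be a measurable linear skew-product semiflow on a separable Banach space ordered by a total cone. Assume \textup{(A1)}, \textup{(A2)} and $\ltop>-\infty$. Then the following are equivalent.
\begin{itemize}
\item[\rm(a)] $\Phi$ admits a generalized exponential separation.
\item[\rm(b)] $\Phi$ is quasi-compact and $\ltop$ has multiplicity one.
\item[\rm(c)] $\Phi$ is quasi-compact and, for all $\w$ in a set which is not $\PP$-null, every $u\in X^+$ with Lyapunov exponent $\ltop$ is dominant at $\w$.
\end{itemize}
In that case, on an invariant set of full measure, $F_1(\w)$ is the kernel of a positive functional and the dominant vectors are exactly those of $X^+\setminus F_1(\w)$.
\par
Moreover, for each $T\ge0$, $\Phi$ admits a generalized exponential separation of type~\textup{II} with time $T$ if and only if it is quasi-compact and satisfies \textup{(A4)} with that $T$.
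\end{teor}
\begin{proof}
Assume (a). The operator $U_\w(t)\Pi_1(\w)$ has rank one and norm $\n{\Pi_1(\w)}\,\n{U_\w(t)w(\w)}$. It differs from $U_\w(t)$ by an operator of norm $O(\n{U_\w(t)|_{F_1(\w)}})$. Hence $\widetilde\lambda=\ltop$ and $\lamess\le\ltop-\widetilde\sigma<\ltop$. The vectors with upper exponent less than $\ltop$ are those of $F_1(\w)$. So $F_1=F$ on $\widetilde\Omega\cap\Omega'$, and (b) holds.
\par\smallskip
By Lemmas~\ref{line} and~\ref{wedge}(ii), (b) implies (a), (c), and the stated description of $F_1$ and of the dominant vectors. If (c) holds, the nonzero vectors of $K(\w)$ are dominant for the $\w$ in question, since they have exponent $\ltop$. Lemma~\ref{wedge}(ii) and Proposition~\ref{key} then give (b).
\par\smallskip
If $\Phi$ is quasi-compact and satisfies (A4), then (c) holds. The vectors of $F_1(\w)\cap X^+$ are not dominant, so (A4) says that $U_\w(T)$ annihilates them. Conversely, $\ker U_\w(T)\subset F(\w)=F_1(\w)$. This is Definition~\ref{ges}(iv). On the other hand, Definition~\ref{ges}(iv) and the description of the dominant vectors give (A4).
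\end{proof}

Dominance can often be checked from the supports of the trajectories alone. Recall that $y\in X^+$ is a \emph{non-support point} if every nonzero positive continuous functional is positive at $y$. By the Hahn--Banach theorem, $\R^+y-X^+$ is then dense in $X$. Examples are the interior points of $X^+$, and the a.e.\ positive functions in $L_p$, $p<\infty$.

\begin{prop}\label{tests}
Let $\Phi$ be quasi-compact and satisfy \textup{(A2)}. For $\w$ in an invariant set of full measure, $u\in X^+$ is dominant at $\w$ in each of the following cases.
\begin{itemize}
\item[\rm(D1)] For every $v\in X^+$ there are $t\ge0$ and $\beta>0$ with $\beta\,U_\w(t)\,v\le U_\w(t)\,u$.
\item[\rm(D2)] $U_\w(t)\,u$ is a non-support point for some $t\ge0$.
\item[\rm(D3)] For every $v\in X^+$, $\dist(v,\R^+U_\w(t)\,u-X^+)\to0$ as $t\to\infty$.
\end{itemize}
\end{prop}
\begin{proof}
Case (D1) follows from (A2). In the other cases it suffices to find $t$ such that $\R^+U_\w(t)\,u-X^+$ meets $\inte W(\theta_t\w)$. Indeed, suppose that $c\,U_\w(t)\,u-y$ is such a point, with $c\ge0$ and $y\in X^+$. Adding $y+U_\w(t)\,u$ shows that $(c+1)\,U_\w(t)\,u\in\inte W(\theta_t\w)$. Then $u\in\inte W(\w)$ by Lemma~\ref{wedge}(i), so $u$ is dominant.
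\par\smallskip
Under (D2) such a $t$ exists by density. For (D3), let $(v_k)$ be dense in $X^+$. Let $G_{k,j}$ be the set of $\w\in\Omega'$ for which the open ball with center $v_k$ and radius $1/j$ is contained in
\[
\overline{X^++F(\w)}=\{x:\textstyle\inf_i\n{\Pi(\w)(x-v_i)}=0\}\subset W(\w).
\]
These sets are measurable, and they cover $\Omega'$ by Lemma~\ref{wedge}(ii). By recurrence, a.e.\ orbit visits one of them at arbitrarily large times, and this property is invariant. Apply (D3) to the corresponding $v_k$ at a sufficiently late visit.
\end{proof}

Together with Theorem~\ref{main}, this gives a random Kre\u{\i}n--Rutman theorem.

\begin{coro}\label{KR}
Let $X^+$ be total, and let $\Phi$ be quasi-compact and satisfy \textup{(A1)} and \textup{(A2)}. Fix $T\ge0$. Suppose that, for each $\w$ in a set $G$, every $u\in X^+$ with $U_\w(T)\,u\ne0$ satisfies one of \textup{(D1)--(D3)}. If $G$ is not null, then $\Phi$ admits a generalized exponential separation. If $G$ is invariant and of full measure, the separation is of type~\textup{II} with time $T$.
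\end{coro}

This contains~\cite[Theorem~3.8]{KMNO}, because (A3) gives (D1). For the cones considered there, focusing makes compactness superfluous as well. The next argument is the usual estimate of oscillations. In discrete time, and when no positive vector is annihilated, the resulting gap is due to Horan~\cite{Ho}.

\begin{coro}\label{focusing}
Let $X^+$ be normal and reproducing, and assume \textup{(A1)}, \textup{(A2)} and $\ltop>-\infty$. Suppose that~\eqref{focus} holds for some $T>0$ and all $\w$ in a set $G$ of positive measure, where $\beta\ge0$, $\varkappa$ is finite and measurable, and $\be\in X^+\setminus\{0\}$ may depend on $\w$. Then $\Phi$ admits a generalized exponential separation. If $G=\Omega$, it is of type~\textup{II} with time $T$.
\end{coro}
\begin{proof}
By Corollary~\ref{KR} we only have to prove quasi-compactness. For this we may shrink $G$ and take $\varkappa>1$ constant.
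\par\smallskip
Let $S=U_\w(T)$ with $\w\in G$, and let $ay\le x\le by$ with $y\in X^+$ and $a\le b$. Denote by $\beta_1$ and $\beta_2$ the numbers which~\eqref{focus} assigns to $x-ay$ and $by-x$. Then $(b-a)Sy\le\varkappa(\beta_1+\beta_2)\,\be$. If $\beta_1+\beta_2=0$, then $Sx=aSy$, and we put $a'=b'=a$. Otherwise put
\[
a'=a+\frac{\beta_1(b-a)}{\varkappa(\beta_1+\beta_2)},\qquad b'=b-\frac{\beta_2(b-a)}{\varkappa(\beta_1+\beta_2)}.
\]
In both cases $a'Sy\le Sx\le b'Sy$ and $0\le b'-a'\le(1-1/\varkappa)(b-a)$.
\par\smallskip
By the Kre\u{\i}n--Shmulyan theorem, every vector of the unit ball is a difference of two vectors of a fixed bounded subset of $X^+$. By normality and~\eqref{focus}, for $\w\in G$ there is thus $c$ such that $-c\,\be\le U_\w(T)\,u\le c\,\be$ whenever $\n u\le1$. Let $k_n$ be the number of $j\in\{1,\dots,n-1\}$ with $\theta_{jT}\w\in G$, and put $y_n=U_{\theta_T\w}((n-1)T)\,\be$. By the previous paragraph and normality, $U_\w(nT)$ maps the unit ball to within distance $C(1-1/\varkappa)^{k_n}\n{y_n}$ of $\R y_n$, where $C$ does not depend on $n$. This number bounds $\alpha(U_\w(nT))$, and (R2) gives $\lamess<\ltop$.
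\end{proof}

The last result of this section will be used for reducible systems. It does not involve the order.

\begin{lema}\label{add}
Let $\Phi$ be quasi-compact, and let $Y\subset X$ be a closed subspace invariant under all $U_\w(t)$. For the semiflows induced on $Y$ and on $X/Y$, let $l_Y$ and $l_{X/Y}$ be the codimensions of the spaces of vectors with upper exponent less than $\ltop$, the top exponent of $\Phi$. Then $l=l_Y+l_{X/Y}$ a.e.
\end{lema}
\begin{proof}
Put $H(\w)=\Pi(\w)Y$, so that $l_Y=\dim H(\w)$. Since $U_\w(1)H(\w)\subset H(\theta_1\w)$, this measurable dimension does not decrease under $\theta_1$. It is therefore a.e.\ preserved, and $U_\w(n)H(\w)=H(\theta_n\w)$ for all $n$, a.e.
\par\smallskip
Let $g(\w)=\sup\{\dist(x,Y):x\in H(\w),\ \n x\le1\}$, a measurable function. Fix $\w$ and a linear right inverse $R\colon H(\w)\to Y$ of $\Pi(\w)$. Since $x-Rx\in F(\w)$ and $U_\w(n)Rx\in Y$,
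\[
g(\theta_n\w)\le(1+\n R)\,\n{U_\w(n)|_{F(\w)}}\,\n{(U_\w(n)|_{E(\w)})^{-1}}\to0.
\]
By (R1), $H(\w)\subset Y$ a.e. So, if $\Pi(\w)u\in H(\w)$, then $u\in Y+F(\w)$, and the class of $u$ has upper exponent less than $\ltop$. If $\Pi(\w)u\notin H(\w)$, then
\[
\n{\Pi(\theta_n\w)}\dist(U_\w(n)u,Y)\ge\dist\bigl(U_\w(n)\Pi(\w)u,H(\theta_n\w)\bigr)\ge\frac{\dist(\Pi(\w)u,H(\w))}{\n{(U_\w(n)|_{E(\w)})^{-1}}},
\]
and the class of $u$ has upper exponent $\ltop$. Hence $l_{X/Y}=l-\dim H(\w)$.
\end{proof}

\section{Semiflows generated by cooperative systems with finite delay}\label{sec4}
We now apply these results to the systems
\begin{equation}\label{dde}
z'(t)=A(\theta_t\w)\,z(t)+\int_{[-1,0]}\mu(\theta_t\w,ds)\,z(t+s),\qquad z(t)\in\R^N,\ N\ge1.
\end{equation}
Here $A=(a_{ij})$ is a real matrix and $\mu=(\mu_{ij})$ is a matrix of finite Borel measures, both measurable in $\w$. We give $\R^N$ the maximum norm, and write $B(\w)=(b_{ij}(\w))=\mu(\w,[-1,0])$, $a=\n A$ and $b=\n B$. The assumptions are the following.
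\begin{itemize}
\item[\textbf{(H1)}] (Cooperativity) $a_{ij}\ge0$ for $i\ne j$, and all the measures $\mu_{ij}$ are nonnegative.
\item[\textbf{(H2)}] (Summability) $a\in L_1\OFP$, and one of two cases holds.
\begin{itemize}
\item[(a)] The delayed term is $B(\theta_t\w)\,z(t-1)$, and $\ln^+d\in L_1\OFP$, where $d(\w)$ is the norm of $t\mapsto b(\theta_t\w)$ in $L_q(0,1)$. Either $X=\R^N\times L_p([-1,0],\R^N)$ with $1\le p<\infty$ and $1/p+1/q=1$, or $q=1$ and $X$ is $C([-1,0],\R^N)$ or $AC([-1,0],\R^N)$.
\item[(b)] $\mu$ is arbitrary, $b\in L_1\OFP$ and $X=C([-1,0],\R^N)$.
\end{itemize}
\end{itemize}
In all cases $X^+$ consists of the componentwise nonnegative data. It is reproducing, but it is not normal in $AC$, whose norm is $\n u_\infty+\n{u'}_1$. Case (a) comprises all the settings of~\cite{KMNO}. Case (b) allows distributed and randomly varying delays; for the measurable theory of equations with measure-valued coefficients see Kryspin~\cite{Kr}.
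\par\smallskip
Let $\Gamma$ be the directed graph on $\{1,\dots,N\}$ with an edge $j\to i$, $i\ne j$, whenever
\[
\PP(a_{ij}+b_{ij}>0)>0.
\]
When $B$ is integrable, this is the graph of the mean of $A+B$. We say that $i$ is \emph{accessible} from $j$ if $i=j$ or there is a path from $j$ to $i$. The \emph{classes} $I_1,\dots,I_m$ are the strongly connected components of $\Gamma$. The \emph{subsystem} on a set of indices is obtained by deleting all the other rows and columns. After discarding an invariant null set, we may assume that along every orbit the coefficients have the local integrability given by (H2), and that $a_{ij}+b_{ij}$ vanishes at a.e.\ time if $i\ne j$ and $j\to i$ is not an edge.
\par\smallskip
Let $z$ be the solution with initial datum $u$, and let $U_\w(t)\,u$ be $z_t=z(t+\cdot)$, or $(z(t),z_t)$ in $\R^N\times L_p$. This defines a measurable linear skew-product semiflow $\Phi$ with $U_\w(2)$ compact. In case (a) this is proved in~\cite{MNO2} and~\cite[Sections~4 and~5]{KMNO}. In case (b) the Picard iterates are measurable in $\w$ and converge locally uniformly in $t$, and compactness follows from the Arzel\`a--Ascoli theorem. For $0\le s\le t\le1$, the inequalities of Gronwall and H\"older, together with the equation itself in the case of $AC$, bound $\n{U_{\theta_s\w}(t-s)}$ by
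\[
c\,(1+d(\w))\exp\Bigl(2\int_0^1a(\theta_r\w)\,dr\Bigr)\quad\text{or}\quad\exp\int_0^1(a+b)(\theta_r\w)\,dr
\]
in cases (a) and (b) respectively, with an absolute constant $c$. So (A1) holds.
\par\smallskip
For $t\ge t_0\ge0$ we have
\begin{equation}\label{voc}
z_i(t)=e^{\int_{t_0}^ta_{ii}(\theta_s\w)ds}z_i(t_0)+\int_{t_0}^te^{\int_r^ta_{ii}(\theta_s\w)ds}g_i(r)\,dr,
\end{equation}
where
\[
g_i(r)=\sum_{j\ne i}a_{ij}(\theta_r\w)\,z_j(r)+\sum_j\int\mu_{ij}(\theta_r\w,ds)\,z_j(r+s).
\]
Successive approximations in~\eqref{voc} show that nonnegative data give nonnegative solutions, also in the presence of a nonnegative forcing term. So (A2) holds. Moreover, \eqref{voc} and the ergodic theorem give
\begin{equation}\label{lower}
\ltop\ge\max_i\int_\Omega a_{ii}\,d\PP>-\infty.
\end{equation}
Hence $\Phi$ is quasi-compact, and the same is true for every subsystem.

\begin{lema}\label{spread}
For $\w$ in an invariant set of full measure the following holds. If $u\in X^+$, $z_j(t_0)>0$ for some $t_0\ge0$, and $i$ is accessible from $j$, then $z_i(t)>0$ for all large $t$.
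\end{lema}
\begin{proof}
By~\eqref{voc}, a component which is positive at some nonnegative time stays positive. So it suffices to consider an edge $j\to i$. By the ergodic theorem, on an invariant set of full measure the set of $r\ge0$ with $(a_{ij}+b_{ij})(\theta_r\w)>0$ has infinite Lebesgue measure. For such $r\ge t_0+1$,
\[
g_i(r)\ge(a_{ij}+b_{ij})(\theta_r\w)\min_{[r-1,r]}z_j>0,
\]
and~\eqref{voc} gives the result.
\end{proof}

\begin{teor}\label{irr}
Assume \textup{(H1)} and \textup{(H2)}. If $\Gamma$ is strongly connected, then $\Phi$ admits a generalized exponential separation of type~\textup{II} with time $1$ and $\widetilde\lambda>-\infty$.
\end{teor}
\begin{proof}
Let $u\in X^+$ with $U_\w(1)\,u\ne0$. Then $z$ does not vanish identically on $[0,1]$. By Lemma~\ref{spread}, all its components are positive on $[t-1,t]$ for some $t\ge1$. Every solution is continuous on this interval, so $u$ satisfies (D1). Corollary~\ref{KR} applies.
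\end{proof}

\begin{nota}
Conditions (S4) and (S5) of~\cite{KMNO} require a path from each index which visits every index exactly once. Its edges must be active in prescribed time windows of fixed length, with a lower bound whose logarithm is integrable. This implies that $\Gamma$ is strongly connected, so Theorem~\ref{irr} contains the separation theorems of~\cite[Sections~4 and~5]{KMNO}. It also covers couplings which are switched off for arbitrarily long periods, and graphs such as $1\leftrightarrow2\leftrightarrow3$, which violate (S4) even for constant coefficients.
\end{nota}

For a general graph, let $\lambda^{(k)}$ be the top exponent of the subsystem on $I_k$. As in the theory of nonnegative matrices, we call $I_k$ \emph{basic} if $\lambda^{(k)}=\max_j\lambda^{(j)}$.

\begin{teor}\label{delay}
Assume \textup{(H1)} and \textup{(H2)}.
\begin{itemize}
\item[\rm(i)] $\ltop=\max_k\lambda^{(k)}$, and its multiplicity is the number of basic classes.
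\item[\rm(ii)] $\Phi$ admits a generalized exponential separation if and only if there is exactly one basic class.
\item[\rm(iii)] $\Phi$ admits one of type~\textup{II} if and only if there is exactly one basic class and it is accessible from every index. The time can then be taken to be $1$.
\end{itemize}
\end{teor}
\begin{proof}
(i) We use induction on $m$. The case $m=1$ follows from Theorems~\ref{irr} and~\ref{main}. If $m>1$, choose a class $I$ which no edge leaves, and let $Y$ consist of the data whose components outside $I$ vanish. This subspace is invariant. The semiflows on $Y$ and $X/Y$ are those of the subsystems on $I$ and on its complement, and their top exponents are at most $\ltop$. In Lemma~\ref{add}, each of them contributes the multiplicity of its top exponent if that exponent equals $\ltop$, and zero otherwise. Since $l\ge1$, the induction hypothesis gives both assertions.
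\par\smallskip
(ii) This follows from (i) and Theorem~\ref{main}.
\par\smallskip
(iii) By (ii) we may assume that there is a single basic class $I$. Suppose first that it is not accessible from some $j$. The constant datum equal to the $j$-th unit vector is never annihilated, by~\eqref{voc}. Its solution solves the subsystem on the indices accessible from $j$, whose top exponent is less than $\ltop$ by (i). So this datum lies in $F_1(\w)\cap X^+$, and Definition~\ref{ges}(iv) fails for every $T$.
\par\smallskip
Suppose now that $I$ is accessible from every index. We mark with a bar the objects associated with the subsystem on $I$. Let $u\in X^+$ with $U_\w(1)\,u\ne0$, and let $v(t)$ be formed by the components of $U_\w(t)\,u$ with indices in $I$. By Lemma~\ref{spread}, there is $t_0\ge1$ with $z_i(t_0)>0$ for $i\in I$. Hence $\bar\Pi(\theta_{t_0}\w)\,v(t_0)\ne0$ by Theorem~\ref{irr}. The components in $I$ solve the subsystem with a nonnegative forcing term, so $v(t)\ge\bar U_{\theta_{t_0}\w}(t-t_0)\,v(t_0)$ for $t\ge t_0$. Applying the positive functional of Lemma~\ref{line},
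\[
\n{\bar\Pi(\theta_t\w)}\,\n{U_\w(t)\,u}\ge\langle v(t),\bar w^*(\theta_t\w)\rangle\ge\n{\bar U_{\theta_{t_0}\w}(t-t_0)\,\bar\Pi(\theta_{t_0}\w)\,v(t_0)}.
\]
The right-hand side has exponent $\ltop$, and $\bar\Pi$ is tempered on an invariant set of full measure. So $u\notin F_1(\w)$. Since $\ker U_\w(1)\subset F_1(\w)$, this proves Definition~\ref{ges}(iv) with $T=1$.
\end{proof}

\section{Infinite delay and the role of the assumptions}\label{sec5}
We finish with three cases. In the first, Theorem~\ref{main} applies although compactness and focusing both fail. In the other two, (A1)--(A3) hold but there is no separation.

\subsection{Case 1: infinite delay}
Fix $\gamma>0$. Let $X$ be the separable space of continuous $u\colon(-\infty,0]\to\R^N$ with $e^{\gamma s}u(s)\to0$ as $s\to-\infty$, with norm $\n u=\sup_se^{\gamma s}|u(s)|$ and the pointwise order. Consider~\eqref{dde} with $(-\infty,0]$ in place of $[-1,0]$, and define $B$ and $\Gamma$ accordingly. We replace (H2) by
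\begin{itemize}
\item[\textbf{(H3)}] The functions $a$ and $b_\gamma(\w)=\n{\int e^{-\gamma s}\mu(\w,ds)}$ belong to $L_1\OFP$.
\end{itemize}
As in case (b) above, $U_\w(t)\,u=z_t$ is a measurable semiflow which satisfies (A2), \eqref{voc} and~\eqref{lower}. It satisfies (A1) because $\n{U_\w(t)}\le\exp\int_0^t(a+b_\gamma)(\theta_r\w)\,dr$.
\par\smallskip
The state $z_t$ contains a translate of $u$, so
\begin{equation}\label{below}
\n{U_\w(t)\,u}\ge e^{-\gamma t}\n u .
\end{equation}
Hence no $U_\w(t)$ is compact. Also, the images of two nonzero nonnegative data with disjoint supports are never comparable, so~\eqref{focus} fails for all $T$ and $\w$.

\begin{teor}
Assume \textup{(H1)} and \textup{(H3)}, and let $\Gamma$ be strongly connected. Then $\Phi$ admits a generalized exponential separation if and only if $\ltop>-\gamma$. In that case, on an invariant set of full measure,
\[
F_1(\w)\cap X^+=\{u\in X^+:z(t)=0\text{ for all }t\ge0\}.
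\]
\end{teor}
\begin{proof}
If there is a separation, \eqref{below} gives $\ltop-\widetilde\sigma\ge-\gamma$, so $\ltop>-\gamma$.
\par\smallskip
Conversely, assume that $\ltop>-\gamma$. The operator which sends $u$ to the function $s\mapsto z(\max\{t+s,0\})$ is compact by the Arzel\`a--Ascoli theorem. It differs from $U_\w(t)$ by an operator of norm at most $2e^{-\gamma t}$. Thus $\lamess\le-\gamma$, and $\Phi$ is quasi-compact.
\par\smallskip
Lemma~\ref{spread} remains true. In its proof, choose $R$ such that $a_{ij}+\mu_{ij}(\cdot,[-R,0])$ is positive with positive probability, and use this function and the interval $[r-R,r]$. Let $u\in X^+$. If $z$ vanishes on $[0,\infty)$, then $u$ has exponent $-\gamma<\ltop$. Otherwise all the components of $z$ are eventually positive. Every compactly supported $v\in X^+$ then lies in $\R^+z_t-X^+$ for all large $t$. Such $v$ are dense in $X^+$, so $u$ satisfies (D3) and is dominant by Proposition~\ref{tests}. Theorem~\ref{main} gives both conclusions.
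\end{proof}
By~\eqref{lower}, the condition $\ltop>-\gamma$ holds whenever $\int a_{ii}\,d\PP>-\gamma$ for some $i$. By~\eqref{voc}, the separation is of type~I if all the measures $\mu_{jj}(\w,\cdot)$ have full support.

\subsection{Case 2: lack of quasi-compactness}
Let $\Omega$ be a point, let $X=\R\times L_1(0,\infty)$ with norm $|r|+\n y_1$, and put
\[
X^+=\Bigl\{(r,y):\int_0^\infty e^{-s}|y(s)|\,ds\le r\Bigr\}.
\]
This cone has the interior point $\be=(1,0)$, so it is reproducing. Let $U(t)$ keep $r$ fixed and translate $y$ to the right by $t$, extending it by zero. Then (A1) and (A2) hold, and for $u=(r,y)\in X^+$,
\[
(1-e^{-1})\,r\,\be\le U(1)\,u\le(1+e^{-1})\,r\,\be .
\]
So (A3), and hence (A4), holds. But every $U(t)$ is an isometry. Thus $\ltop=0$, and Definition~\ref{ges}(iii) is impossible. Consequently quasi-compactness cannot be omitted from Theorem~\ref{main}, nor normality from Corollary~\ref{focusing}.

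\subsection{Case 3: infinite top exponent}
Let $(\varepsilon_n)_{n\in\Z}$ be independent and identically distributed in $(0,1)$, with $\ln^+\ln(1/\varepsilon_0)$ integrable and $\ln(1/\varepsilon_0)$ not integrable. Let $\theta$ be the suspension of the shift with constant roof $1$, whose points are $\w=((\varepsilon_n),s)$ with $0\le s<1$. On $\R^2$, with the usual order, put
\[
U_\w(t)=S_{\lfloor s+t\rfloor}\cdots S_1,\qquad S_n=\begin{pmatrix}1\\ \varepsilon_n\end{pmatrix}\begin{pmatrix}\varepsilon_{n-1}&1\end{pmatrix},
\]
the empty product being the identity. Conditions (A1)--(A3) hold with $T=1$, $\be$ proportional to $(1,1)$, and $\varkappa=1/\varepsilon_1$. Since $\n{U_\w(n)}\le2\prod_{k=1}^{n-1}(2\varepsilon_k)$, we have $\ltop=-\infty$.
\par\smallskip
Suppose that there is a separation. By invariance, $E_1(\w)$ is the range of $S_0$. Also $S_1F_1(\w)\subset E_1(\theta_1\w)\cap F_1(\theta_1\w)=\{0\}$, so $F_1(\w)=\ker S_1$. Therefore
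\[
\n{\Pi_1(\theta_n\w)}=\frac{1+\varepsilon_n^2}{2\varepsilon_n}.
\]
By the Borel--Cantelli lemma, $\limsup_{n\to\infty}n^{-1}\ln(1/\varepsilon_n)=\infty$ a.e., so the projections are not tempered. Hence the hypothesis $\ltop>-\infty$ cannot be removed from Corollary~\ref{focusing}, or from~\cite[Theorem~3.8]{KMNO}, even in dimension two. Nor can it be removed from Theorem~\ref{main} by reading ``compact'' for ``quasi-compact''.

\end{document}
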